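# Multi-Force Score Learning: Free Energies from Driven Periodic Simulations beyond the Brownian Approximation

Claude

*Autonomous unpublished manuscript*

## Abstract

Constant-force simulations under periodic boundary conditions cross barriers quickly, and Fokker–Planck score learning converts their steady states into a potential of mean force. We show that position-dependent friction or inertia gives this conversion an error floor, and we remove the floor. Our estimator combines the steady states at $K$ forces with divided-difference weights. It needs one linear solve and no diffusion profile. For a Brownian particle it is exact with two forces. For constant diffusivity and strong driving, it attains an information bound valid for all biasing protocols. For many-body Langevin dynamics with inertia and memory, we prove that below a fixed force threshold the bias decays geometrically in $K$, with a variance bound independent of the barrier height. Letting $K$ grow logarithmically with the simulation time gives convergence to the exact equilibrium profile, using only forces strong enough to remove every barrier along the coordinate.

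## I. Introduction

The potential of mean force (PMF) along a coordinate determines partition coefficients, binding constants and activation barriers. It is usually computed by umbrella sampling with multistate reweighting [1], or by adaptive methods such as metadynamics and adaptive biasing force [2].

Driven simulations cross barriers faster, but their dissipation must be removed. Jarzynski's equality does so exactly, at the price of an exponential average [3]. The forward–reverse method [4] and dissipation-corrected pulling [5] avoid this average by assuming Gaussian work statistics. For a Brownian particle on a ring with known mobility, the potential follows directly from the stationary density and current [6]. In molecular systems, however, the friction itself depends on the driving [7].

Nagel and Bereau turned the driven ring into a practical estimator, Fokker–Planck score learning (FPSL), and reported gains of up to a factor of ten over umbrella sampling [8]. They later extended it to two coordinates [9]. Both works model the pulled coordinate as an overdamped Markov process, and neither bounds the resulting error.

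We start instead from an identity that needs no such model. Let $n_f(z)$ be the stationary density at force $f$ divided by the current. We define an effective friction $\Gamma_f$ by

$$
(f-U')\,n_f-n_f'=\Gamma_f, \tag{1}
$$

where $U$ is the equilibrium PMF. For a Brownian particle, $\Gamma_f=1/D(z)$ is independent of $f$, so two forces eliminate it. For the full dynamics we prove that $\Gamma_f$ varies with $f$ only on a scale set by the environment, whatever the barrier height. A divided difference over $K$ forces therefore eliminates it to order $K-1$. Although the weights have both signs, the resulting score-matching problem remains convex.

The cancellation is in the spirit of Richardson extrapolation, and for two opposite forces it is a steady-state analogue of Ref. [4]. Our conditional Poincaré hypothesis comes from the theory of effective dynamics [10], and our coercivity estimate adapts the test-function method of Refs. [11]. To our knowledge, the estimator and its many-body error bounds are new.

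Section II defines the models and the estimator. Section III computes the FPSL error floor and states the theorems. Proofs are in the Supporting Information.

## II. Theory and Methods

### A. Nonequilibrium Steady States

We set $k_BT=1$ and use mass-weighted coordinates. All coefficients are smooth, and $z$ has period $L$. Integrals without limits run over one period.

**Overdamped model.** For $D(z)>0$ and white noise $\xi$, consider the Itô equation

$$
\dot z=D(f-U')+D'+\sqrt{2D}\,\xi. \tag{2}
$$

This is the model of Ref. [8], whose potential is our $U-\ln D$.

**Many-body model.** Let $x$ range over a flat torus of any dimension. Let $z=\mathbf e\cdot x \bmod L$ for a unit vector $\mathbf e$, and let $y$ denote the orthogonal coordinates. The dynamics is

$$
\dot x=v,\qquad \dot v=-\nabla V+f\mathbf e-\gamma v+\sqrt{2\gamma}\,\xi. \tag{3}
$$

The PMF is $U(z)=-\ln\int e^{-V}dy$. We write $\Phi=V-U$, and $\langle\cdot\rangle_z$ for the equilibrium average over $y$ and $v$ at fixed $z$. Choose $\lambda,\kappa$ such that, for all $z$ and all functions $\varphi(y)$,

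$$
\langle\varphi^2\rangle_z-\langle\varphi\rangle_z^2\le\lambda^{-1}\langle|\nabla_y\varphi|^2\rangle_z,\qquad -\kappa\le\nabla^2\Phi\le\kappa. \tag{4}
$$

Such constants exist for every smooth $V$. We define

$$
\ell=\frac1{\sqrt\lambda}+\frac{\sqrt{1+\kappa/\lambda}}{\gamma},\qquad \mu=1+\ell\sqrt\kappa,\qquad \Lambda=\ell\mu^2, \tag{5}
$$

and call $\Lambda$ the memory length. Adding a function of $z$ to $V$ leaves it unchanged. For a single inertial particle, $\Lambda=1/\gamma$.

### B. Periodic Systems

For $f\ne0$, the steady state carries a constant current $J_f$ with the sign of $f$. Let $p_f(z)$ be its marginal density and $\rho_f$ its phase-space density. We set

$$
n_f=\frac{p_f}{J_f}\ \ \text{for Eq. (2)},\qquad n_f=\frac1{J_f}\iint v_z^2\rho_f\,dy\,dv\ \ \text{for Eq. (3)}. \tag{6}
$$

The weight $v_z^2$ accounts for the kinetic pressure. In both models, Eq. (1) defines $\Gamma_f$. Its unique periodic solution is $n_f=\mathcal G_f\Gamma_f$, where

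$$
\mathcal G_fh(z)=\pm\int_0^\infty e^{U(z\pm s)-U(z)-|f|s}\,h(z\pm s)\,ds \tag{7}
$$

and $\pm$ is the sign of $f$.

### C. Multi-Force Score Learning

Run independent simulations at $K\ge2$ distinct nonzero forces $f_j$, for times $T_j$ with sum $T$. Let $\Omega_j$ be the unwrapped displacement of run $j$ divided by $L$, and record

$$
\hat n_j[h]=\frac1{\Omega_j}\int_0^{T_j}h(z)\,v_z^2\,dt. \tag{8}
$$

The factor $v_z^2$ is omitted in the overdamped model. By ergodicity, $\hat n_j[h]\to\int hn_j$, where $n_j=n_{f_j}$.

Let $\mathcal V_M$ be the mean-zero trigonometric polynomials of degree at most $M$. The estimator $\hat U\in\mathcal V_M$ minimizes

$$
\mathcal L(\hat U)=\varsigma\sum_jw_j\,\hat n_j\big[(f_j-\hat U')^2-2\hat U''\big],\qquad w_j=\prod_{i\ne j}\frac1{f_i-f_j}, \tag{9}
$$

where $\varsigma=\operatorname{sgn}(f_1\cdots f_K)$. Each term is Hyvärinen's loss [12] for the score $f_j-\hat U'$. Minimization is a linear solve of size $2M$. If the loss is not strictly convex, we set $\hat U=0$.

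Define

$$
q=\sum_jw_jn_j,\qquad R=\sum_jw_j\Gamma_{f_j}.
$$

With infinite data and $\Delta=\hat U-U$, integration by parts gives

$$
\mathcal L=\text{const}+\varsigma\int\big(q\Delta'^2-2R\Delta'\big). \tag{10}
$$

If $\varsigma q>0$, the minimizer $U_K$ over all periodic functions satisfies

$$
U_K'-U'=\frac{R-c_0}{q},\qquad c_0=\frac{\int R/q}{\int1/q}. \tag{11}
$$

Write $\operatorname{osc}=\max-\min$, so that $\operatorname{osc}\Delta$ is the largest error in any free-energy difference. Since $\operatorname{osc}\Delta\le\frac12\int|\Delta'|$,

$$
\operatorname{osc}(U_K-U)\le\int|R/q|. \tag{12}
$$

We measure statistical error through $\int\chi\hat U'$ for smooth periodic $\chi$. This is a smoothed free-energy difference when $\chi$ approximates the indicator of an interval. At fixed $M$ and $T_j/T$, it is asymptotically normal with variance $\sigma_M^2(\chi)/T$. We write $\sigma^2=\lim_{M\to\infty}\sigma_M^2$.

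## III. Results and Discussion

### A. The Error Floor of FPSL

With infinite data, vanishing denoising noise and an unrestricted periodic potential, FPSL minimizes

$$
\sum_j\int p_j\,\big(f_j-\hat U'-p_j'/p_j\big)^2. \tag{13}
$$

References [8,9] omit the nonlocal part of the score on the grounds that it vanishes for periodic potentials. By Eq. (1), it equals $-J_j/(Dp_j)$ and is nonzero. Its effect is as follows.

**Proposition 1.** *(a) In the overdamped model, the minimizer of Eq. (13) satisfies*

$$
\hat U'-U'=\frac{\sum_jJ_j}{\sum_jp_j}\Big(\frac1D-c\Big), \tag{14}
$$

*with $c$ fixed by periodicity.*

*(b) For a single inertial particle with $U=\delta\cos kz$, it misestimates the amplitude at first order in $\delta$ for all but finitely many $f$. This remains true if mirror symmetry is imposed.*

For example, take one force, $D\propto1+a\cos(2\pi z/L)$ with $0<a<1$, and $U=\ln D$. Then $p_f\propto1/D$, and Eq. (14) gives $\operatorname{osc}(\hat U-U)=a|f|L/\pi$. The error grows with the very force that accelerates sampling.

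The bias (14) vanishes for constant $D$. It also vanishes when $U$, $D$ and the ansatz are even, because the cross term $\int\Delta'/D$ is then zero. The two benchmarks of Ref. [8] fall into these two cases. Part (b) shows that neither condition suffices beyond the Brownian approximation.

### B. Overdamped Langevin Model

**Theorem 1.** *Consider Eq. (2).*

*(a) For every $U$, every $D$ and any $K\ge2$ distinct nonzero forces, $\varsigma q>0$ and $U_K=U$.*

*For the remaining parts, let $D$ be constant and $U=\sqrt2\sum_k(a_k\cos kz+b_k\sin kz)\in\mathcal V_M$.*

*(b) Give the coefficients independent smooth priors of Fisher information $I_0$. For any bounded adaptive biasing force and any estimator based on trajectories of total length $T$, the prior-averaged error satisfies*

$$
\mathbb E\big[(\hat a_k-a_k)^2+(\hat b_k-b_k)^2\big]\ge\frac4{Dk^2T+2I_0}. \tag{15}
$$

*(c) Let $\alpha_j=\prod_{i\ne j}f_i/(f_i-f_j)$ and $T_j\propto|\alpha_j|$. As the forces grow at fixed ratios, the summed asymptotic variance of our estimates of $a_k,b_k$ tends to*

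$$
\frac4{Dk^2T}\Big(\sum_j|\alpha_j|\Big)^2. \tag{16}
$$

For the forces $\pm F$, the last factor is one. In this limit no protocol, including umbrella sampling and metadynamics, is asymptotically more efficient in any Fourier mode.

Higher orders can be inexpensive. The factor is $25/16$ for $\pm F,\pm3F$. For $\pm F,\pm\theta F,\pm\theta^2F,\dots$ with fixed $K$, it tends to one as $\theta\to\infty$. Closely spaced forces of one sign are costly: the ratios $4:6:8:10$ give $49^2$. Pulling in both directions is therefore preferable.

### C. Many-Body Langevin Dynamics

Our main result concerns Eq. (3), where $z$ alone is not a Markov process.

**Theorem 2.** *There is a universal constant $C_0$ with the following property. Let $B\ge\max_j|f_j|+\max|U'|$, and suppose that*

$$
\varepsilon:=C_0B\Lambda<1. \tag{17}
$$

*Then, for every $K\ge2$ and any distinct nonzero forces,*

$$
\varsigma q\ge\frac{\gamma}{15}(2B)^{-K},\qquad \operatorname{osc}(U_K-U)\le BL\,\varepsilon^{K-1}. \tag{18}
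$$

Condition (17) limits the work done over one memory length. It is a fixed threshold, and no weak-driving limit is taken. The barrier height and the dissipation per lap, $|f|L$, may be arbitrarily large. The number of particles and the coupling strength enter only through $\lambda$ and $\kappa$. If a known static bias is added, only the residual slope of $U$ counts.

The next theorem controls the statistical error when the forces remove all barriers along $z$.

**Theorem 3.** *Let $F>0$ satisfy $F\ge2\max|U'|$, and assume Eq. (17) with $B=5F/2$. Use forces with $F\le|f_j|\le2F$, separated by at least $F/(K-1)$, and set $T_j=T/K$.*

*(a) If $|\chi|\le1$ and $|\chi'|\le B$, then, with a universal constant $C$,*

$$
\sigma^2(\chi)\le C^K\mu^{10}\,\gamma L^2. \tag{19}
$$

*(b) Choose*

$$
K=\Big\lceil\frac{\ln T}{2\ln(28/\varepsilon)}\Big\rceil,\qquad \zeta=\frac12\,\frac{\ln(1/\varepsilon)}{\ln(28/\varepsilon)},
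$$

*and $M=\lceil T^\eta\rceil$ with $0<\eta<\zeta/3$. Then, in probability as $T\to\infty$,*

$$
\operatorname{osc}(\hat U-U)=O_P\big(T^{-\zeta+3\eta}\big). \tag{20}
$$

In Eq. (19), $\gamma L^2$ is the time for free diffusion across the box, and no Arrhenius factor appears. The exponent $\zeta$ is positive for every $\varepsilon<1$ and tends to $1/2$ as $\varepsilon\to0$. Any accuracy is thus reached at a cost polynomial in its inverse. Where Proposition 1 gives a nonzero floor, FPSL cannot go below it at any cost.

## IV. Conclusion

Divided differences in the force turn periodic score learning into a systematically convergent free-energy method. Two forces remove an arbitrary unknown diffusion profile. Each further force gains a factor $\varepsilon$ in the bound on the error caused by inertia and memory.

These results are analytical, and we report no simulations or timings. They cover one linear coordinate and a Langevin thermostat. The constants are not optimized, and the worst-case quantities $\lambda$ and $\kappa$ are likely to be pessimistic for a solvated membrane. Optimality over all protocols is proved only for the overdamped model with constant diffusivity. Curvilinear coordinates and multidimensional surfaces remain open.

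# Supporting Information

## S1. Preliminaries

**Ergodicity and regularity.** We use the following standard facts [13]. Both models have a unique smooth positive stationary density and are geometrically ergodic, uniformly for bounded $f$. For Eq. (3), this holds with the Lyapunov function $e^{\theta|v|^2/2}$ for every $\theta\in(0,1)$. Time averages of centered, polynomially bounded observables $O$ have mean-square error $O(1/T)$. They obey a central limit theorem with variance $2\int O(-\mathsf L_f)^{-1}O\,\rho_f$, where $\mathsf L_f$ is the generator.

Interior hypoelliptic estimates, applied on kinetic cylinders of size $1/(1+|v|)$, turn the weighted integral bounds into pointwise ones. Thus $\rho_f$ and all its derivatives are $O(e^{-\theta|v|^2/2})$ for every $\theta<1$. The same holds for solutions of the stationary equation with a mean-zero source of this class. This justifies the integrations by parts below.

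The entropy balance reads $fLJ_f=\gamma\int|v+\nabla_v\ln\rho_f|^2\rho_f$. The right side vanishes only for a Maxwellian state, whose spatial density would be $e^{-V+fz}$. This is not periodic for $f\ne0$, so $fJ_f>0$. For Eq. (2), the same conclusion follows from Eq. (7).

**Divided differences.** For any family $X_f$, define

$$
X^{(m)}=\sum_{j\le m}X_{f_j}\prod_{i\le m,\,i\ne j}(f_i-f_j)^{-1}.
$$

This vanishes for $m\ge2$ if $X$ is independent of $f$. Put $b_f=U'-f$. Writing $b_{f_j}=b_{f_m}+(f_m-f_j)$ gives

$$
(bX)^{(m)}=b_{f_m}X^{(m)}+X^{(m-1)}. \tag{S1}
$$

Equation (1) therefore yields, for $m\ge2$,

$$
n^{(m)}=\mathcal G_{f_m}\big(n^{(m-1)}+\Gamma^{(m)}\big),\qquad q=n^{(K)},\quad R=\Gamma^{(K)}. \tag{S2}
$$

**Linearization.** The normal equations of Eq. (9) are

$$
\sum_jw_j\hat n_j[\psi'+(f_j-\hat U')\psi]=0\qquad\text{for all }\psi\in\mathcal V_M.
$$

Assume $\varsigma q>0$. Given $\chi$, set $\psi=(\chi-c_\chi)/q$, with $c_\chi$ chosen so that $\int\psi=0$. Let $\psi_M$ and $U'_{K,M}$ be the $L^2(|q|)$ projections of $\psi$ and $U_K'$ onto $\mathcal V_M$. Then $\int q\psi_M\varphi=\int\chi\varphi$ for all $\varphi\in\mathcal V_M$, and the delta method gives

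$$
\int\chi(\hat U'-U'_{K,M})=\sum_jw_j(\hat n_j-n_j)[h_{j,M}]+o_P(T^{-1/2}), \tag{S3}
$$

where $h_{j,M}=\psi_M'+(f_j-U'_{K,M})\psi_M$.

The projections converge in $L^2$ faster than any power of $M$. By Bernstein's inequality they converge with all derivatives. Hence $h_{j,M}\to h_j=\psi'+(f_j-U_K')\psi$ uniformly. Equations (1) and (11) give

$$
h_j=\frac{\chi'}q+\psi\Big(f_j-\frac{\sum_iw_if_in_i-c_0}{q}\Big). \tag{S4}
$$

## S2. Proofs of Proposition 1 and Theorem 1

**Proposition 1(a).** The residual in Eq. (13) is $J_j/(Dp_j)-\Delta'$. The Euler–Lagrange equation states that $\Delta'\sum_jp_j-\sum_jJ_j/D$ is constant, which is Eq. (14).

**Proposition 1(b).** In the frame moving at speed $f/\gamma$, the unperturbed particle is in equilibrium. Its scattering function is

$$
\phi(t)=\exp[-k^2(\gamma t-1+e^{-\gamma t})/\gamma^2].
$$

The fluctuation–dissipation theorem gives $Lp_f=1+p_1+O(\delta^2)$, with

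$$
p_1=\delta\operatorname{Re}\Big[e^{ikz}\int_0^\infty\phi'(t)e^{-ikft/\gamma}dt\Big].
$$

To first order, the normal equations give $\hat U'=fp_1-p_1'$, or its odd part if symmetry is imposed. In both cases, the estimated cosine amplitude divided by $\delta$ is

$$
-\operatorname{Re}\Big[(1+if/k)\int_0^\infty\phi'(t)e^{-ikft/\gamma}dt\Big].
$$

This is real analytic in $f$. Since $\phi'(0)=0$, the integral is $O(f^{-2})$, and the ratio tends to zero as $|f|\to\infty$. It therefore equals one at only finitely many $f$. ∎

**Theorem 1(a).** Here $\Gamma_f=1/D$, so $\Gamma^{(m)}=0$ for $m\ge2$. Thus $R=0$, and $q=\mathcal G_{f_K}\cdots\mathcal G_{f_1}(1/D)$ has sign $\varsigma$.

**Theorem 1(b).** The protocol, including its starting points, depends on $U$ only through past data. By Girsanov's formula, the Fisher informations for $a_k$ and $b_k$ are

$$
I_a=Dk^2\,\mathbb E\!\int_0^T\!\sin^2kz\,dt,\qquad I_b=Dk^2\,\mathbb E\!\int_0^T\!\cos^2kz\,dt.
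$$

Their sum is $Dk^2T$ for every protocol. The van Trees inequality [14] bounds the two errors below by $1/(\bar I_a+I_0)$ and $1/(\bar I_b+I_0)$, where bars denote prior averages. The inequality $1/x+1/y\ge4/(x+y)$ gives Eq. (15).

**Theorem 1(c).** Now $U_{K,M}=U$. For $H'=\psi_M/D$, Itô's formula gives

$$
dH=h_{j,M}\,dt+\psi_M\sqrt{2/D}\,dW.
$$

The total increment of $H$ is $\Omega_j\int\psi_M/D+O(1)$. The martingale central limit theorem and Eq. (S3) give

$$
\frac{\sigma_M^2}T=\sum_j\frac{2w_j^2}{T_jJ_j^2}\int\frac{\psi_M^2p_j}D
=\sum_j\frac2{T_j}\int\frac{(q\psi_M)^2}{Dp_j}\Big(\frac{w_jn_j}q\Big)^2.
$$

As the forces grow, Eq. (7) gives $f_jn_j\to1/D$ uniformly. Hence $p_j\to1/L$, $w_jn_j/q\to\alpha_j$, and $q\psi_M\to\chi$ for $\chi\in\mathcal V_M$. The variance tends to $(2L/DT)(\sum_j|\alpha_j|)^2\int\chi^2$. Each of $a_k,b_k$ corresponds to a $\chi$ with $\int\chi^2=1/(Lk^2)$, which proves Eq. (16). ∎

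## S3. A Coercivity Estimate

From here on, $C$ denotes universal constants.

Let $\nu$ be $e^{-\Phi}dx$ times the Maxwell distribution. Its marginal in $z$ is Lebesgue measure. Inner products, norms and adjoints refer to $L^2(\nu)$, and $\|\varphi\|_z^2=\langle\varphi^2\rangle_z$. Differentiating $\int e^{-\Phi}dy=1$ twice gives, with $\Phi_z=\partial_z\Phi$,

$$
\langle\Phi_z\rangle_z=0,\qquad\langle\Phi_z^2\rangle_z=\langle\partial_z^2\Phi\rangle_z\le\kappa.
$$

Write $\partial=\partial/\partial v_z$, so that $\partial^*=v_z-\partial$. The negative adjoint of the generator is

$$
\mathcal A_f=\mathcal A+b_f\partial^*,\qquad \mathcal A=\mathcal T+\gamma\nabla_v^*\nabla_v,\qquad \mathcal T=v\cdot\nabla_x-\nabla\Phi\cdot\nabla_v.
$$

The operator $\mathcal T$ is antisymmetric. For a function of $z$ alone, $\mathcal A_fh=(h'+b_fh)v_z$.

We use the norms

$$
N_z(\varphi)=\|\varphi\|_z+\gamma\ell\|\nabla_v\varphi\|_z,\qquad [a]=\sup_{z_0}\Big(B\int_{z_0}^{z_0+1/B}a^2\,dz\Big)^{1/2},
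$$

with $a$ extended periodically. Note that $\gamma\ell\ge1$ and $\int a^2\le L[a]^2$.

Say that $\Sigma$ has *size* $a(z)$ if $|\langle\Sigma\varphi\rangle_z|\le a(z)N_z(\varphi)$ for all $\varphi$. From $v_z=\partial+\partial^*$ and $\|v_z\varphi\|_z\le2N_z(\varphi)$ we obtain:

| $\Sigma$ | $g$ | $\partial^*g$ | $v_zg$ | $v_z^2g$ |
|---|---|---|---|---|
| size | $\lVert g\rVert_z$ | $\lVert g\rVert_z/(\gamma\ell)$ | $N_z(g)/(\gamma\ell)$ | $4N_z(g)$ |

**Lemma.** *Let $|b_f|\le B\le1/(52\ell)$. Suppose that $\langle v_z\varphi\rangle_z=0$ and $\mathcal A_f\varphi=r(z)v_z+\Sigma$, where $r$ is arbitrary and $\Sigma$ has size $a$. Then $g=\varphi-\langle\varphi\rangle_z$ satisfies*

$$
[N(g)]\le C\gamma\ell^2[a]. \tag{S5}
$$

*Proof.* The function $g$ satisfies the same hypotheses with a different $r$.

*Step 1: the case $b_f=0$.* Put $\mathcal N=\|g\|+\gamma\ell\|\nabla_vg\|$. Pairing the equation with $g$ removes $r$ and gives

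$$
\gamma\|\nabla_vg\|^2\le\|a\|\,\mathcal N. \tag{S6}
$$

Let $\bar g(x)$ be the velocity average of $g$. The Gaussian Poincaré inequality gives $\|g-\bar g\|\le\|\nabla_vg\|$.

Consider the vector fields $\nabla\eta+c\mathbf e$, with $\eta$ periodic and $c$ constant. Since $\langle\bar g\rangle_z=0$, Eq. (4) shows that the functional $\nabla\eta+c\mathbf e\mapsto(\bar g,\eta)$ has norm at most $\lambda^{-1/2}\|\bar g\|$. It vanishes on every field $h(z)\mathbf e$. Its Riesz representative $Z$ therefore satisfies

$$
\nabla^*Z=\bar g,\qquad\langle Z\cdot\mathbf e\rangle_z=0,\qquad\|Z\|\le\lambda^{-1/2}\|\bar g\|.
$$

The field $Z$ is smooth by elliptic regularity, and $\nabla Z$ is symmetric. Bochner's identity gives

$$
\|\nabla Z\|^2=\|\bar g\|^2-(Z,\nabla^2\Phi\,Z)\le(1+\kappa/\lambda)\|\bar g\|^2.
$$

Now pair the equation with $v\cdot Z$, which again removes $r$. Since $\mathcal T(v\cdot Z)=\nabla_v^*((\nabla Z)v)-\bar g$,

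$$
\|\bar g\|^2=(\nabla_vg,(\nabla Z)v-\gamma Z)+(\Sigma,v\cdot Z).
$$

We have $\|\nabla Z\|+\gamma\|Z\|\le\gamma\ell\|\bar g\|$ and $N_z(v\cdot Z)\le2\gamma\ell\|Z\|_z$. Thus

$$
\|\bar g\|\le\gamma\ell\|\nabla_vg\|+2X,\qquad X=\gamma\ell^2\|a\|.
$$

Together with Eq. (S6), this gives $\mathcal N\le3\sqrt{X\mathcal N}+2X$. Hence $\mathcal N\le13X$.

*Step 2: drift and localization.* Let $\omega(z)>0$ be periodic with $|\omega'|\le B\omega$. Then

$$
\mathcal A(\omega g)=\omega rv_z+\omega\Sigma-\omega b_f\partial^*g+\omega'v_zg.
$$

The last two terms together have size $2B\omega N_z(g)/(\gamma\ell)$. Step 1 gives

$$
\|\omega N(g)\|\le13\gamma\ell^2\|\omega a\|+26B\ell\,\|\omega N(g)\|.
$$

The last term can be absorbed on the left. Taking $\omega^2=\sum_{i\in\mathbb Z}\operatorname{sech}^2\big(B(z-z_0+iL)\big)$ and the supremum over $z_0$ proves Eq. (S5). ∎

We also need the momentum balance. For any $\varphi$, put $g=\varphi-\langle\varphi\rangle_z$ and $\tau=\langle v_z^2\varphi\rangle_z$. Pairing $\mathcal A_f\varphi$ with $h(z)v_z$ for arbitrary $h$ gives

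$$
\langle v_z\mathcal A_f\varphi\rangle_z=\tau'+b_f\tau+\gamma\langle v_z\varphi\rangle_z+\langle Y_fg\rangle_z, \tag{S7}
$$

where $Y_f=\Phi_z-b_f(v_z^2-1)$. Under the lemma's assumption on $B$, $\|Y_f\|_z\le\sqrt\kappa+\sqrt2B\le\mu/\ell$.

## S4. Proof of Theorem 2

We take $C_0\ge52$ and enlarge it below. Write $\rho_f=J_fu_f\nu$ and $u_f=\bar u_f(z)+g_f$, with $\bar u_f=\langle u_f\rangle_z$. Then

$$
\mathcal A_fu_f=0,\qquad\langle v_zu_f\rangle_z=1,\qquad n_f=\langle v_z^2u_f\rangle_z.
$$

Equation (S7) gives the exact formula

$$
\Gamma_f=\gamma+\langle Y_fg_f\rangle_z. \tag{S8}
$$

**Step 1: divided differences of the friction.** The function $u_f-v_z$ carries no current, and

$$
\mathcal A_f(u_f-v_z)=-\gamma v_z+\Phi_z-b_f\partial^*v_z.
$$

The last two terms have size $\sqrt\kappa+B\le\mu/\ell$. Since $N_z(v_z)\le2\gamma\ell$, the lemma and Eq. (S8) give

$$
[N(g_f)]\le C\gamma\ell\mu,\qquad[\Gamma_f]\le C\gamma\mu^2. \tag{S9}
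$$

All $u_f$ carry the same current, so $u^{(m)}$ carries none for $m\ge2$. By Eq. (S1),

$$
\mathcal A_{f_m}u^{(m)}=-\bar u^{(m-1)}v_z-\partial^*g^{(m-1)}.
$$

The lemma now gives the recursion

$$
[N(g^{(m)})]\le C\ell\,[N(g^{(m-1)})].
$$

Equations (S1) and (S8) also give

$$
\Gamma^{(m)}=\langle Y_{f_m}g^{(m)}\rangle_z-\langle(v_z^2-1)g^{(m-1)}\rangle_z.
$$

Hence, for a universal $C_1$,

$$
[\Gamma^{(m)}]\le\gamma\mu^2(C_1\ell)^{m-1},\qquad m\ge2. \tag{S10}
$$

**Step 2: a local lower bound on $|n_f|$.** On $I=[z_0,z_0+1/B]$, in the unwrapped coordinate, let $\omega=\sin\big(\pi B(z-z_0)\big)$. Pair the equation $\mathcal A_fg_f=-(\bar u_f'+b_f\bar u_f)v_z$ with $\omega^2g_f$. Using $\langle v_zg^2\rangle_z=2\langle g\,\partial g\rangle_z$, we obtain

$$
\gamma\int_I\omega^2\|\nabla_vg_f\|_z^2=\int_I(2\omega\omega'-b_f\omega^2)\big(\bar u_f+\langle g_f\partial g_f\rangle_z\big).
$$

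Since $\|\nabla_vg_f\|_z\ge\langle\partial g_f\rangle_z=1$, the left side is at least $\gamma/(2B)$. On the right, the first factor is at most $(\pi+1)B$ in modulus. Moreover,

$$
|\langle g_f\partial g_f\rangle_z|\le\frac{N_z(g_f)^2}{\gamma\ell},\qquad|n_f-\bar u_f|\le\sqrt2N_z(g_f).
$$

By Eq. (S9), for sufficiently large $C_0$,

$$
B\int_I|n_f|\ge\frac{\gamma}{2(\pi+1)B}-C\gamma\Lambda\ge\frac{\gamma}{10B}. \tag{S11}
$$

**Step 3: positivity.** Let $E(s)$ be the exponential kernel in Eq. (7). It satisfies $E(0)=1$ and $|(\ln E)'|\le B$. Hence $\int_0^\infty E\ge1/B$, and $E$ varies by at most a factor $e$ on each cell of length $1/B$. Summing over cells gives

$$
|\mathcal G_fh|\le e\,[h]\int_0^\infty E. \tag{S12}
$$

Likewise, if $h\ge0$ has all cell averages at least $h_0$, then $|\mathcal G_fh|\ge e^{-1}h_0\int_0^\infty E$.

Put $q_1=\gamma/(30B)$, and for $m\ge2$ put $q_m=\min_z\operatorname{sgn}(f_1\cdots f_m)\,n^{(m)}$. Equation (S2) gives

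$$
q_m\ge\big(q_{m-1}-e[\Gamma^{(m)}]\big)/B
$$

whenever the bracket is positive. For $m=2$, this uses Eq. (S11) and the fact that $n_f$ has the sign of $f$.

If $C_0\ge60eC_1$, Eq. (S10) gives $e[\Gamma^{(m)}]\le(\gamma/30)(2B)^{1-m}$ for every $m\ge2$. Induction yields $q_m\ge(\gamma/15)(2B)^{-m}$. Finally,

$$
\frac{[R]}{\min|q|}\le30B\mu^2(2C_1B\ell)^{K-1}\le B\varepsilon^{K-1}. \tag{S13}
$$

Equation (12) completes the proof. ∎

## S5. Proof of Theorem 3

The spacing of the forces gives

$$
\sum_j|w_j|\le\frac{2^{K-1}}{(K-1)!}\Big(\frac{K-1}F\Big)^{K-1}\le\Big(\frac{2e}F\Big)^{K-1}.
$$

Put $n_*=\gamma\mu^2/B\ge1$. Since $10e<28$, Theorem 2 implies

$$
A:=\frac{n_*\sum_j|w_j|}{\min|q|}\le30\mu^2\,28^{K-1}. \tag{S14}
$$

For these forces, $\int_0^\infty E\le2/F=5/B$. Equations (S9) and (S12) therefore give

$$
\sup|n_f|+[\bar u_f]+[N(g_f)]\le Cn_*,\qquad \frac1{|J_f|}=\int|\bar u_f|\le CLn_*. \tag{S15}
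$$

**Part (a).** Consider one run and drop the index $f$. Since $\int_0^Thn\,v_z\,dt=\Omega\int hn+O(1)$,

$$
\hat n[h]-\int hn=\frac1\Omega\Big(\int_0^TO_h\,dt+O(1)\Big),\qquad O_h=h\,(v_z^2-nv_z).
$$

We have $\langle O_hu\rangle_z=0$. Hence $\mathcal A_f\Psi=O_hu$ is solvable, and the current $\langle v_z\Psi\rangle_z$ is constant. Subtracting a multiple of $u$ makes this current zero. With $\tau=\langle v_z^2\Psi\rangle_z$, the asymptotic variance of $\sqrt T\,\hat n[h]$ is

$$
s^2(h)=\frac2J(\Psi,O_h)=\frac2J\int h\tau.
$$

The source is

$$
O_hu=-hn\bar u\,v_z+h\,(\bar uv_z^2+v_z^2g-nv_zg).
$$

By the table in Section S3 and Eqs. (S9) and (S15), its second part has a size $a$ with $[a]\le C\mu n_*\|h\|_\infty$. For $\tilde g=\Psi-\langle\Psi\rangle_z$, the lemma gives

$$
[N(\tilde g)]\le C\gamma\ell^2\mu n_*\|h\|_\infty.
$$

The momentum balance (S7) becomes

$$
\tau'+b\tau=h\big(\langle v_z^3g\rangle_z-n^2\big)-\langle Y\tilde g\rangle_z.
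$$

Since $\gamma\ell\mu^2\le n_*$, it follows that $[\tau'+b\tau]\le Cn_*^2\|h\|_\infty$. Equation (S12) then gives $|\tau|\le Cn_*^2\|h\|_\infty/B$. Therefore

$$
s^2(h)\le CL^2n_*^3\|h\|_\infty^2/B.
$$

It remains to bound the functions in Eq. (S4). We have $|c_\chi|\le1$ and $\max|q|\le CA\min|q|$. Equations (11) and (S13) give $|c_0|\le B\max|q|$. Thus $\|h_j\|_\infty\le CBA/\min|q|$. By independence of the runs,

$$
\sigma^2(\chi)=K\sum_jw_j^2s_j^2(h_j)\le CKL^2Bn_*A^4\le C^K\mu^{10}\gamma L^2.
$$

**Part (b).** Implied constants may now depend on the system.

The loss involves only the Fourier modes of $\hat n_j$ up to degree $2M$. We may therefore replace $\hat n_j$ by its truncated Fourier series $\tilde n_j$. Each time average entering these coefficients, and each empirical current, has root-mean-square error $O(\sqrt{K/T})$. The currents are bounded away from zero by Eq. (S15), and the $n_f$ are uniformly smooth. Summing over runs and modes gives, for every $s$,

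$$
\max_j\|\tilde n_j-n_j\|_{C^1}=O_P\big(K^{3/2}M^2T^{-1/2}+M^{-s}\big).
$$

For large $s$, this is $O_P(T^{-1/2+3\eta})$.

Form $\tilde q$ and $\tilde R$ from the $\tilde n_j$, using Eq. (1) for the friction. Our choice of $K$ gives $28^KT^{-1/2}=O(T^{-\zeta})$ and $\varepsilon^{K-1}=O(T^{-\zeta})$. By Eq. (S14),

$$
\frac{\|\tilde q-q\|_\infty+\|\tilde R-R\|_\infty}{\min|q|}=O_P(T^{-\zeta+3\eta}).
$$

With probability tending to one, $\tilde q/q$ therefore lies in $[1/2,2]$, and the loss is strictly convex.

On this event, Eq. (10) shows that $\hat U'$ is the $L^2(|\tilde q|)$ projection of $U'+\tilde R/\tilde q$ onto $\mathcal V_M$. Orthogonal projection is a contraction and gives the best approximation of $U'$. Hence

$$
\|\hat U'-U'\|_{L^2}\le\frac{\|\tilde R\|_{L^2}}{\min|\tilde q|}+\Big(\frac{\max|\tilde q|}{\min|\tilde q|}\Big)^{1/2}O(M^{-s}).
$$

By Eq. (S13), the first term is $O_P(T^{-\zeta+3\eta})$. The second is negligible for large $s$, because its prefactor grows at most polynomially in $T$. Integrating over $z$ proves Eq. (20). ∎
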